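# A short proof of the limit theorems for contrast estimation of locally stationary infinite memory processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the consistency, uniform consistency and asymptotic normality of the localized M-estimators of Bardet, Doukhan and Wintenberger. Two inequalities replace the weak dependence and chaining arguments: a Lipschitz bound for the contrast as a function of the whole parameter path, and a one-sided moment bound for moving sums. The conditions on the memory are weakened. Two of the three original statements are false as printed. For each of them we give a counterexample and prove the statement after repairing one hypothesis.

## 1. Introduction

Local stationarity, introduced by Dahlhaus [3], describes time series whose dynamics change slowly enough to be frozen over short periods. For nonlinear models, the usual strategy is to compare the observations with a stationary process. Dahlhaus and Subba Rao [5] did this for ARCH processes. Dahlhaus, Richter and Wu [4] treated contractive Markov models, using the functional dependence measure for their uniform results. Kristensen and Lee [9] give a pointwise theory under an approximation assumption in which initial values are forgotten geometrically fast. Gao, Peng, Wu and Yan [7] study quasi-likelihood estimation for multivariate causal processes.

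Bardet, Doukhan and Wintenberger [1] consider general contrasts for a time-varying version of the infinite memory chains of [6]. Their Theorems 3.1 and 3.2 state that the localized M-estimator is consistent, uniformly consistent and asymptotically normal. The proof uses $\tau$-dependence coefficients, two auxiliary coupled processes, a stationary approximation that is continuous in rescaled time, and chaining.

The proof below needs none of these. We regard the process as a function of its parameter path and allow a parameter value that sets the process to zero. The observations, their stationary version and their finite-range approximations then correspond to three paths, and one inequality compares them all (Lemma 5.1). A second inequality controls all the moving windows at once (Lemma 6.2). The only limit theorems we import are the mean ergodic theorem and the martingale central limit theorem.

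Our results relate to those of [1] as follows. We refer throughout to the arXiv text of [1], and make no claim about the journal version.

1. **Pointwise consistency** is proved as stated, without the decay conditions imposed there on the memory.
2. **Uniform consistency** is false as stated, even for independent observations and the Gaussian quasi-likelihood (Proposition 4.1). The bandwidth condition $n^{1-1/p}h_n\to\infty$ of [1] involves the integrability order $p$ of the process, but what matters is the integrability order $q$ of the contrast. We prove the result under $n^{1-1/q}h_n\to\infty$. This is the original condition when $q=p$, and the exponent cannot be improved.
3. **Asymptotic normality** is proved under the hypotheses of [1] together with local domination of the Hessian. The proof in [1] uses this domination without assuming it. Without it, the asserted variance can be wrong (Proposition 4.2).

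Several ingredients are borrowed. The contraction recursion is that of [6]. Contrast classes with two exponents appear in Stelzer and Ströh [12]. Telescoping over finite-range approximations is used by Liu, Xiao and Wu [10]. Lemma 6.2 adapts the classical leave-one-out proof of Rosenthal's inequality [11] for nonnegative summands; related bounds for independent variables are in [2]. The passage from a martingale score to asymptotic normality is the standard one, also followed in [1, 9].

Section 2 defines the processes, Section 3 states the theorems, and Section 4 gives examples and counterexamples. The proofs are in Sections 5 and 6.

## 2. Preliminaries

### 2.1. Notation

We fix $p\ge1$, a compact set $\Theta\subset\mathbb R^d$ and an i.i.d. sequence $(\xi_t)_{t\in\mathbb Z}$.

- $\mathbb R^\infty$ is the set of finitely supported sequences $x=(x_1,x_2,\dots)$.
- For a process $X$, we write $\mathbf X_t=(X_t,X_{t-1},\dots)$.
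- $|\cdot|$ is the Euclidean norm, $|f|_V=\sup_{\theta\in V}|f(\theta)|$, and $\partial$ is differentiation in $\theta$.
- $\|Z\|_q$ is the $L^q$ norm. For a random function on $\Theta$, it is the $L^q$ norm of $|Z|_\Theta$.
- Constants $C$ may depend on the model, the contrast, the kernel and a fixed point $u$, but not on $n$ or $t$.

### 2.2. Locally stationary infinite memory processes

Given $\theta_t^{(n)}\in\Theta$ and Borel functions $F_\theta:\mathbb R^\infty\times\mathbb R\to\mathbb R$, the observations are
$$
X_t^{(n)}=F_{\theta_t^{(n)}}\big(\mathbf X^{(n)}_{t-1},\xi_t\big)\quad(1\le t\le n),\qquad X_t^{(n)}=0\quad(t\le0).
$$
The following assumptions from [1] hold throughout.

**(A$_k$), $k=0,1$.** The function $\partial^kF$ exists, $C_k=\|\partial^kF(0,\xi_0)\|_p<\infty$, and
$$
\|\partial^kF(x,\xi_0)-\partial^kF(y,\xi_0)\|_p\le\sum_{j\ge1}b_j^{(k)}|x_j-y_j|,\qquad x,y\in\mathbb R^\infty,
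$$
with $b_j^{(k)}\ge0$ and $B_k=\sum_jb_j^{(k)}<\infty$. We write $b_j=b_j^{(0)}$ and $B=B_0$, and we assume $B<1$.

**(LS($\rho$)).** For some $\rho\in(0,1]$ and some continuous function $\theta^*$ on $[0,1]$,
$$
|\theta_t^{(n)}-\theta^*(u)|\le C|t/n-u|^\rho,\qquad 1\le t\le n,\quad u\in[0,1].
$$

### 2.3. The stationary version

Let $(U,U')$ be a pair of finitely supported random sequences, independent of $\xi_t$. Conditioning and Minkowski's inequality give
$$
\|F_\theta(U,\xi_t)-F_\theta(U',\xi_t)\|_p\le\sum_jb_j\|U_j-U'_j\|_p. \tag{2.1}
$$
For an infinite sequence $U$ that is bounded in $L^p$ and independent of $\xi_t$, we can therefore define $F_\theta(U,\xi_t)$ as the $L^p$ limit along truncations of $U$. Inequality (2.1) remains valid.

The *stationary version* at $u$ is the causal, $L^p$-bounded solution of
$$
\widetilde X_t=F_{\theta^*(u)}\big(\widetilde{\mathbf X}_{t-1},\xi_t\big),\qquad t\in\mathbb Z .
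$$
It is constructed in Section 5. We put $\mathcal F_t=\sigma(\widetilde X_s,\ s\le t)$ and omit $u$ from this notation.

## 3. M-estimation for infinite memory processes

### 3.1. Contrasts

Let $q\ge1$, and let $H$ be a Borel function on $\mathbb R^\infty\times\Theta$, real or vector valued, and continuous in $\theta$. We write $H\in\mathrm{Lip}_{p,q}$ if there are a nondecreasing function $g$ and summable coefficients $\alpha_j=\alpha_j(H)\ge0$ such that
$$
\|H(U,\cdot)-H(U',\cdot)\|_q\le g\Big(\sup_j\|U_j\|_p\vee\|U'_j\|_p\Big)\sum_{j\ge1}\alpha_j\|U_j-U'_j\|_p \tag{3.1}
$$
for all finitely supported sequences $U,U'$ of variables in $L^p$. The class $\mathrm{Lip}_p$ of [1] is $\mathrm{Lip}_{p,1}$.

By (3.1), truncation defines $H(U,\cdot)$ in $L^q(\mathcal C(\Theta))$ for every $L^p$-bounded sequence $U$, and (3.1) extends to such sequences. We set
$$
H_t=H(\mathbf X_t^{(n)},\cdot),\qquad \widetilde H_t=H(\widetilde{\mathbf X}_t,\cdot).
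$$

The contrast is a real function $\Phi\in\mathrm{Lip}_p$ satisfying the following condition.

**(Co).** For each $u\in(0,1)$, the point $\theta^*(u)$ is interior to $\Theta$ and is almost surely the unique minimizer on $\Theta$ of $\theta\mapsto\mathbb E[\widetilde\Phi_1(\theta)\mid\mathcal F_0]$.

Compactness of $\Theta$, continuity in $\theta$, monotonicity of $g$ and interiority of $\theta^*(u)$ are conventions on which the proofs in [1] also rely. We have made them explicit.

### 3.2. The localized estimator

Let $K$ be Riemann integrable, with $|K|\le C_K$, $\int K=1$ and $K(x)=0$ for $|x|\ge c$. This includes the bounded piecewise differentiable kernels of [1]. For a bandwidth $h_n$, put
$$
N=nh_n,\qquad k_t(u)=K\Big(\frac{t-nu}{N}\Big),\qquad L_n(u,\theta)=\frac1N\sum_{t=1}^nk_t(u)\,\Phi_t(\theta).
$$
The estimator $\widehat\theta(u)$ is any measurable minimizer of $L_n(u,\cdot)$ on $\Theta$. Suprema over $u$ are understood in outer probability if necessary.

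**Theorem 3.1.** *Assume* (A$_0$) *with $B<1$,* (A$_1$), (LS($\rho$)), *$\Phi\in\mathrm{Lip}_p$ and* (Co). *Let $h_n\to0$ and $nh_n\to\infty$.*

*(i) For every $u\in(0,1)$, $\widehat\theta(u)\to\theta^*(u)$ in probability.*

*(ii) Suppose also that, for some $q>1$,*
$$
\Phi\in\mathrm{Lip}_{p,q},\qquad\sum_jj^{1-1/q}\big(b_j+\alpha_j(\Phi)\big)<\infty,\qquad n^{1-1/q}h_n\to\infty .
$$
*Then, for every $\varepsilon\in(0,1/2)$,*
$$
\sup_{u\in[\varepsilon,1-\varepsilon]}|\widehat\theta(u)-\theta^*(u)|\xrightarrow{\ \mathbb P\ }0. \tag{3.2}
$$

**Theorem 3.2.** *Under the assumptions of Theorem 3.1(i), fix $u\in(0,1)$ and put $\gamma=\rho/(1+2\rho)$. Assume that:*

- *$\Phi(x,\cdot)$ is $\mathcal C^2$, $\partial\Phi\in\mathrm{Lip}_p$ and $\sum_jj^\gamma\big(b_j+\alpha_j(\partial\Phi)\big)<\infty$;*
- **(H)** *on some closed ball $V$ centred at $\theta^*(u)$ and contained in the interior of $\Theta$, the function $\widetilde\Phi_0$ is almost surely $\mathcal C^2$ and $\mathbb E|\partial^2\widetilde\Phi_0|_V<\infty$;*
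- *the score $S_t=\partial\widetilde\Phi_t(\theta^*(u))$ is square integrable, and $\Gamma=\mathbb E\,\partial^2\widetilde\Phi_0(\theta^*(u))$ is positive definite.*

*Put $\Sigma=\int K^2\cdot\mathbb E[S_0S_0^\top]$. If $nh_n\to\infty$ and $nh_n^{1+2\rho}\to0$, then*
$$
\sqrt{nh_n}\,\big(\widehat\theta(u)-\theta^*(u)\big)\xrightarrow{\ \mathcal L\ }\mathcal N_d\big(0,\Gamma^{-1}\Sigma\,\Gamma^{-1}\big).
$$

**Remark 3.1.** In [1] it is assumed that $\sum j\log j\;b_j$ and $\sum j\alpha_j$ are finite, for $\Phi$ and for $\partial\Phi$. This implies all the summability conditions above.

**Remark 3.2.** Condition (H) holds whenever $\partial^2\Phi\in\mathrm{Lip}_p$. The proof in [1] needs an integrable supremum of the Hessian when it applies its Lemma 7.1 to that matrix.

## 4. Examples

### 4.1. Usual contrasts

Suppose that, for some $r\in[1,p]$ and summable nonnegative sequences $(\alpha_j)$ and $(\beta_j)$,
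$$
|\Phi(x,\cdot)-\Phi(y,\cdot)|_\Theta\le\Big(1+\sum_j\beta_j(|x_j|+|y_j|)\Big)^{r-1}\sum_j\alpha_j|x_j-y_j|. \tag{4.1}
$$
Hölder's inequality gives $\Phi\in\mathrm{Lip}_{p,p/r}$. For $r<p$, the bandwidth condition in Theorem 3.1(ii) then reads $n^{1-r/p}h_n\to\infty$.

Least absolute values in autoregressions have $r=1$, which gives exactly the condition of [1]. Least squares have $r=2$. The bound in [1, Section 4.2] for the Gaussian quasi-likelihood of causal affine models gives $r=3$.

### 4.2. The bandwidth condition

**Proposition 4.1.** *Let $1\le q\le p$ and $K=\frac12\mathbf 1_{(-1,1)}$. Suppose that $h_n\to0$, $nh_n\to\infty$ and $\liminf n^{1-1/q}h_n=0$. There is a model satisfying the assumptions of Theorem 3.1(i), with $\Phi\in\mathrm{Lip}_{p,q}$, $b_j=0$ for all $j$ and $\alpha_j=0$ for $j\ge2$, for which (3.2) fails.*

When $q=1$, the condition on the lower limit is automatic. Thus $\Phi\in\mathrm{Lip}_p$ does not guarantee (3.2) for any prescribed bandwidth sequence. Taking $p=2$, $q=1$ and $h_n=n^{-2/5}$ contradicts the uniform statement of [1, Theorem 3.1]. The faulty step there is Lemma 7.1(1), which asserts an ergodic theorem uniform over moving windows under a first moment only.

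### 4.3. Domination of the Hessian

**Proposition 4.2.** *There is a model with $d=1$ and bounded independent observations that satisfies all the assumptions of* [1, Theorem 3.2], *with $\Gamma=1/2$ and $\Sigma>0$, for which $\sqrt{nh_n}\,(\widehat\theta(u)-\theta^*(u))$ converges in law to $\mathcal N(0,\Sigma)$ instead of $\mathcal N(0,4\Sigma)$.*

## 5. Moments and approximation properties

### 5.1. Dependence on the parameter path

Add a symbol $\dagger$ to $\Theta$ and set $F_\dagger=0$. A *path* is a sequence $a=(a_t)_{t\in\mathbb Z}$ in $\Theta\cup\{\dagger\}$.

Consider the processes adapted to $\sigma(\xi_s,\ s\le t)$, with the complete norm $\sup_t\|X_t\|_p$. By (2.1), the map
$$
X\longmapsto\big(F_{a_t}(\mathbf X_{t-1},\xi_t)\big)_{t\in\mathbb Z}
$$
is a contraction of ratio $B$ and preserves the ball of radius $R=C_0/(1-B)$. Let $X[a]$ be its fixed point, and put $H_t[a]=H(\mathbf X_t[a],\cdot)$.

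The observations come from the path equal to $\theta_t^{(n)}$ for $1\le t\le n$ and to $\dagger$ elsewhere. The stationary version comes from the constant path $\theta^*(u)$. For a constant path, each Picard iterate started at $0$ is a fixed function of $(\xi_t,\xi_{t-1},\dots)$, and so is the limit. Hence $\widetilde X$ and $(\widetilde H_t)$ are stationary and ergodic.

Define $D(\theta,\theta')=1\wedge|\theta-\theta'|$ when the segment $[\theta,\theta']$ lies in $\Theta$. Set $D(\dagger,\dagger)=0$, and $D=1$ in all remaining cases.

**Lemma 5.1.** *Let $H\in\mathrm{Lip}_{p,q}$. There is a summable sequence $(w_k)_{k\ge0}$ of nonnegative numbers such that, for all paths $a,a'$ and all $t$,*
$$
\|H_t[a]-H_t[a']\|_q\le\sum_{k\ge0}w_k\,D(a_{t-k},a'_{t-k}). \tag{5.1}
$$
*If $0<\gamma\le1$ and $\sum_jj^\gamma(b_j+\alpha_j)<\infty$, then $\sum_kk^\gamma w_k<\infty$.*

*Proof.* Let $U$ be independent of $\xi_t$, with $\sup_j\|U_j\|_p\le R$. Then
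$$
\|F_\theta(U,\xi_t)-F_{\theta'}(U,\xi_t)\|_p\le C\,D(\theta,\theta').
$$
Indeed, each term has norm at most $C_0+BR=R$. If $[\theta,\theta']\subset\Theta$, the mean value theorem and (A$_1$) also give the bound $(C_1+B_1R)|\theta-\theta'|$, first for finitely supported $U$ and then by passage to the limit.

Put $e_t=\|X_t[a]-X_t[a']\|_p$ and $D_t=D(a_t,a'_t)$. The last display and (2.1) give $e\le b*e+CD$, where $*$ is convolution on $\mathbb Z$ and $b_j=0$ for $j\le0$. Since $b^{*i}*e\le2RB^i\to0$, iteration yields
$$
e\le C\sum_{i\ge0}b^{*i}*D .
$$
By (3.1), inequality (5.1) holds with
$$
w=Cg(R)\sum_{i\ge0}\bar\alpha*b^{*i},\qquad\bar\alpha_k=\alpha_{k+1}\quad(k\ge0).
$$
The $i$-th term of the sum has total mass $B^i\sum_j\alpha_j$, so $w$ is summable. Since $x\mapsto x^\gamma$ is subadditive, the $\gamma$-th moment of that term is at most
$$
B^i\sum_jj^\gamma\alpha_j+iB^{i-1}\sum_j\alpha_j\sum_jj^\gamma b_j,
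$$
which is summable in $i$. ∎

### 5.2. Two consequences

**Stationary approximation.** Fix $u\in(0,1)$, and let $a$ be the path of the observations. For all $s\le n$,
$$
D(a_s,\theta^*(u))\le C\,(1\wedge|s/n-u|)^\rho .
$$
For $s/n$ near $u$, this follows from (LS($\rho$)) because $\theta^*(u)$ is interior to $\Theta$. For the other $s$, including $s\le0$, it follows from $D\le1$. Taking $s=t-k$ in (5.1) gives, for $1\le t\le n$,
$$
\|H_t-\widetilde H_t\|_q\le C\big(|t/n-u|^\rho+\epsilon_n\big),\qquad\epsilon_n=\sum_kw_k\,(1\wedge k/n)^\rho. \tag{5.2}
$$
By dominated convergence, $\epsilon_n\to0$. If $\gamma\le\rho$ and $\sum_kk^\gamma w_k<\infty$, then $\epsilon_n=O(n^{-\gamma})$.

**Finite-range approximation.** For $m\ge0$, let $H_t^m$ be the value of $H_t[\cdot]$ at the path obtained from $a$ by writing $\dagger$ at all times $s\le t-m$. Then $H_t^m$ is a function of $\xi_{t-m+1},\dots,\xi_t$. Moreover, $H_t^0=H(0,\cdot)$, and $H_t^m=H_t$ for $m\ge t$. Two successive paths differ only at time $t-m$, so
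$$
\|H_t^{m+1}-H_t^m\|_q\le w_m. \tag{5.3}
$$

## 6. Proofs for Sections 3 and 4

### 6.1. Two lemmas on local sums

**Lemma 6.1.** *Let $(Z_t)$ be a stationary ergodic sequence in a separable Banach space, with $\mathbb E|Z_0|<\infty$. Let $G$ be Riemann integrable with compact support. If $N\to\infty$, then*
$$
\frac1N\sum_{t\in\mathbb Z}G\Big(\frac{t-nu}N\Big)Z_t\longrightarrow\mathbb EZ_0\int G\qquad\text{in }L^1.
$$

*Proof.* The mean ergodic theorem states that $m^{-1}\sum_{t=1}^mZ_t\to\mathbb EZ_0$ in $L^1$. Its Banach-valued form follows from the scalar one by approximating $Z_0$ in $L^1$ by a finitely valued function of $Z_0$. By stationarity, this proves the lemma for indicators of intervals, and hence for step functions.

Replacing $G$ by a step function $G_0$ changes the left side, in $L^1$, by at most $\mathbb E|Z_0|$ times a Riemann sum of $|G-G_0|$. That sum tends to $\int|G-G_0|$, which can be made arbitrarily small. ∎

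**Lemma 6.2.** *Let $q>1$, and let $m,M\ge1$ be integers. Let $Y_t\ge0$ be indexed by an interval of at most $n$ integers. Suppose that $Y_t$ is a function of $\xi_{t-m+1},\dots,\xi_t$, with $\mathbb EY_t\le\mu$ and $\|Y_t\|_q\le\lambda$. Then there is a random variable $\zeta\ge0$ such that*
$$
\max_{|I|\le M}\ \sum_{t\in I}Y_t\le4\mu M+\zeta,\qquad\|\zeta\|_q\le C_q\,\lambda\,m^{1-1/q}\,n^{1/q},
$$
*where $I$ ranges over subintervals and $C_q$ depends only on $q$.*

*Proof.* For an interval $J$, put
$$
T=T_J=\Big(\sum_{s\in J}Y_s-2\mu|J|\Big)_+ .
$$
For $t\in J$, let $Q_t$ be the sum of the $Y_s$ with $s\in J$ and $|s-t|<m$. Let $T^{(t)}$ be defined like $T$, with these $Y_s$ replaced by $0$. Then $T^{(t)}$ is independent of $Y_t$, and $T^{(t)}\le T\le T^{(t)}+Q_t$.

For $x,y\ge0$ we have $(x+y)^{q-1}\le2x^{q-1}+C_qy^{q-1}$, as one sees by distinguishing whether $y\le(2^{1/(q-1)}-1)x$. Independence and Hölder's inequality therefore give
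$$
\mathbb E[Y_tT^{q-1}]\le2\mu\,\mathbb ET^{q-1}+C_q\,\lambda\,(2m\lambda)^{q-1}.
$$
Summing over $t$, we obtain
$$
\mathbb ET^q=\sum_{t\in J}\mathbb E\big[(Y_t-2\mu)T^{q-1}\big]\le C_q\,\lambda^q(2m)^{q-1}|J|.
$$

Now partition the index set into consecutive blocks $J$ of $M$ integers, the last one possibly shorter. Every $I$ meets at most two blocks, so we can take $\zeta=2\max_JT_J$. The bound on $\zeta$ follows from $\mathbb E\zeta^q\le2^q\sum_J\mathbb ET_J^q$. ∎

### 6.2. Proofs of the main results

Fix $u\in(0,1)$, and put
$$
\phi=\mathbb E\widetilde\Phi_0,\qquad\widetilde L_n=\frac1N\sum_tk_t(u)\,\widetilde\Phi_t .
$$
For large $n$, the weights $k_t(u)$ vanish outside $\{1,\dots,n\}$.

By (Co), $\theta^*(u)$ is the unique minimizer of the continuous function $\phi$ on the compact set $\Theta$. Hence, for each $\eta>0$, there is $\kappa>0$ such that
$$
|f-\phi|_\Theta\le\kappa\ \Longrightarrow\ \text{every minimizer of $f$ is within $\eta$ of }\theta^*(u). \tag{6.1}
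$$

**Proof of Theorem 3.1(i).** By (5.2), $\|L_n(u,\cdot)-\widetilde L_n\|_1\le C(h_n^\rho+\epsilon_n)\to0$. By Lemma 6.1 in $\mathcal C(\Theta)$, $\|\widetilde L_n-\phi\|_1\to0$. The result follows from (6.1). ∎

**Proof of Theorem 3.1(ii).** It suffices to show that, for every $u\in(0,1)$ and $\kappa>0$, there is $\delta>0$ such that
$$
\mathbb P\Big(\sup_{|v-u|\le\delta}|L_n(v,\cdot)-\phi|_\Theta>\kappa\Big)\to0. \tag{6.2}
$$
Indeed, given $\eta$, choose $\kappa$ as in (6.1), and decrease $\delta$ so that $|\theta^*(v)-\theta^*(u)|\le\eta$ for $|v-u|\le\delta$. With probability tending to one, $|\widehat\theta(v)-\theta^*(v)|\le2\eta$ for all these $v$. Finitely many such neighbourhoods cover $[\varepsilon,1-\varepsilon]$, which gives (3.2).

*Step 1: a nonnegative array with small mean.* For an integer $\ell\ge1$, set
$$
Z_t=\Phi_t^\ell-\phi,\qquad A_t=\frac1\ell\sum_{j=0}^{\ell-1}Z_{t-j},\qquad Y_t=|A_t|_\Theta+\big(|Z_t|_\Theta-\ell\big)_+ .
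$$
Define $\widetilde Y_t$ in the same way, with $\widetilde\Phi_t$ in place of $\Phi_t^\ell$. By the mean ergodic theorem and the integrability of $|\widetilde\Phi_0|_\Theta$, we have $\mathbb E\widetilde Y_0\to0$ as $\ell\to\infty$.

Let $2\delta<u\wedge(1-u)$ and $\mathcal T_n=\{t:|t/n-u|\le2\delta\}$. For large $n$ and $t\in\mathcal T_n$, inequalities (5.2) and (5.3) give
$$
\mathbb EY_t\le\mathbb E\widetilde Y_0+2\sum_{m\ge\ell}w_m+C\big((2\delta+\ell/n)^\rho+\epsilon_n\big),
$$
where $C$ does not depend on $\ell$ or $\delta$. Given $\mu>0$, we can therefore fix $\ell$ and $\delta$ so that, for large $n$,
$$
\sum_{m\ge\ell}w_m\le\mu,\qquad\max_{t\in\mathcal T_n}\mathbb EY_t\le\mu .
$$
Also, $Y_t$ is a function of $\xi_{t-2\ell+1},\dots,\xi_t$, and $\|Y_t\|_q\le C$ by (5.3).

*Step 2: removing the kernel.* Let $|v-u|\le\delta$, and write $k_t=k_t(v)$ and $\bar k_t=\ell^{-1}\sum_{j=0}^{\ell-1}k_{t+j}$. For large $n$, uniformly in $v$, both sequences vanish outside an interval $I_v\subset\mathcal T_n$ of at most $M=\lceil3cN\rceil$ integers. We have
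$$
\sum_tk_tZ_t=\sum_tk_tA_t+\sum_t(k_t-\bar k_t)Z_t .
$$
Since $|Z_t|_\Theta\le\ell+(|Z_t|_\Theta-\ell)_+$, it follows that
$$
\Big|\sum_tk_tZ_t\Big|_\Theta\le2C_K\sum_{t\in I_v}Y_t+\ell^2\sum_t|k_{t+1}-k_t| .
$$

Both $N^{-1}\sum_t|k_{t+1}-k_t|$ and $|N^{-1}\sum_tk_t-1|$ are bounded by the difference between the upper and lower Darboux sums of $K$ on a partition of mesh $1/N$. They therefore tend to $0$ uniformly in $v$. Writing $\Phi_t-\Phi_t^\ell$ as a telescoping sum, we obtain
$$
|L_n(v,\cdot)-\phi|_\Theta\le\frac{2C_K}N\sum_{t\in I_v}\Big(Y_t+\sum_{m\ge\ell}|\Phi_t^{m+1}-\Phi_t^m|_\Theta\Big)+o(1), \tag{6.3}
$$
where $o(1)$ is deterministic and uniform in $v$.

*Step 3: all the windows at once.* Apply Lemma 6.2 on $\mathcal T_n$ to $Y_t$. For each $m\ge\ell$, apply it also to $|\Phi_t^{m+1}-\Phi_t^m|_\Theta$, which has range $m+1$ and whose mean and $L^q$ norm are at most $w_m$. Adding the resulting bounds, we find that the sum over $I_v$ in (6.3) is at most $8\mu M+\zeta_n$ for all $v$, where
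$$
\|\zeta_n\|_q\le Cn^{1/q}\Big(\ell^{1-1/q}+\sum_m(m+1)^{1-1/q}w_m\Big).
$$
The series converges by Lemma 5.1, and $n^{1/q}=o(N)$ by assumption. The supremum in (6.2) is thus at most $48\,c\,C_K\,\mu+o_{\mathbb P}(1)$. Choosing $\mu<\kappa/(48\,c\,C_K)$ proves (6.2). ∎

**Proof of Theorem 3.2.** Write $\theta^*$, $\widehat\theta$, $k_t$ and $L_n$ for their values at $u$. Since $\Phi$ and $\partial\Phi$ belong to $\mathrm{Lip}_p$, the truncations defining $\widetilde\Phi_t$ converge in $L^1(\mathcal C^1(V))$. Thus differentiation commutes with the extension to infinite sequences, and $\mathbb E|\partial\widetilde\Phi_0|_V<\infty$.

*Step 1: the score.* For $z\in\mathbb R^d$ and small $s>0$, condition (Co) gives
$$
\mathbb E\big[s^{-1}\big(\widetilde\Phi_1(\theta^*+sz)-\widetilde\Phi_1(\theta^*)\big)\,\big|\,\mathcal F_0\big]\ge0.
$$
Let $s\downarrow0$ by dominated convergence, and apply the result to $\pm z$. This shows that $(S_t)$ is a martingale difference sequence for $(\mathcal F_t)$.

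We use the martingale central limit theorem [8, Corollary 3.1] in the following form. Suppose that $(\eta_{n,t})_{t\le n}$ are square integrable martingale differences for $(\mathcal F_t)$, that $\sum_t\mathbb E[\eta_{n,t}^2\mid\mathcal F_{t-1}]$ converges in probability to a constant $\sigma^2$, and that $\sum_t\mathbb E[\eta_{n,t}^2\mathbf 1\{|\eta_{n,t}|>\epsilon\}]\to0$ for every $\epsilon>0$. Then $\sum_t\eta_{n,t}$ converges in law to $\mathcal N(0,\sigma^2)$.

Take $\eta_{n,t}=N^{-1/2}k_t\,z^\top S_t$ with $|z|=1$. Lemma 6.1, applied with $G=K^2$ and $Z_t=\mathbb E[(z^\top S_t)^2\mid\mathcal F_{t-1}]$, gives the first condition with $\sigma^2=z^\top\Sigma z$. The sum in the second condition is at most
$$
C\,\mathbb E\big[|S_0|^2\,\mathbf 1\{C_K|S_0|>\epsilon\sqrt N\}\big]\to0.
$$
By the Cramér–Wold device,
$$
\sqrt N\,\partial\widetilde L_n(\theta^*)\xrightarrow{\ \mathcal L\ }\mathcal N_d(0,\Sigma). \tag{6.4}
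$$

*Step 2: the approximation error.* Apply (5.2) to $H=\partial\Phi$. Since $\gamma\le\rho$,
$$
\sqrt N\,\mathbb E|\partial L_n-\partial\widetilde L_n|_V\le C\sqrt N\,\big(h_n^\rho+n^{-\gamma}\big).
$$
This tends to $0$, because $Nh_n^{2\rho}=nh_n^{1+2\rho}$ and $Nn^{-2\gamma}=(nh_n^{1+2\rho})^{1/(1+2\rho)}$.

*Step 3: linearization.* By Theorem 3.1(i), with probability tending to one we have $\widehat\theta\in V$, and then $\partial L_n(\widehat\theta)=0$. On this event, Step 2 gives
$$
o_{\mathbb P}(1)=\sqrt N\,\partial\widetilde L_n(\widehat\theta)=\sqrt N\,\partial\widetilde L_n(\theta^*)+\Gamma_n\sqrt N\,(\widehat\theta-\theta^*),
$$
where $\Gamma_n=\int_0^1\partial^2\widetilde L_n\big(\theta^*+s(\widehat\theta-\theta^*)\big)\,ds$.

By (H) and Lemma 6.1, $\partial^2\widetilde L_n$ converges in probability, uniformly on $V$, to the continuous function $\mathbb E\,\partial^2\widetilde\Phi_0$. Hence $\Gamma_n\to\Gamma$ in probability. The theorem follows from (6.4) and Slutsky's lemma. ∎

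### 6.3. Proofs of the counterexamples

**Proof of Proposition 4.1.** Put $r=p/q$ and $A=3^{r+1}$. Take
$$
\Theta=[1,3],\qquad F_\theta(x,\xi)=\theta\xi,\qquad\theta_t^{(n)}\equiv2,\qquad\Phi(x,\theta)=r\log\theta+|x_1|^r/\theta^r .
$$
By (4.1), $\Phi\in\mathrm{Lip}_{p,q}$. For $r=2$, this is the Gaussian quasi-likelihood.

Choose $n_1<n_2<\cdots$ such that
$$
\sum_i\frac1{n_i}\le\frac12,\qquad\sum_iAh_{n_i}\le\frac12,\qquad\sum_in_i^{q-1}h_{n_i}^q<\infty .
$$
Let $\xi_0\ge0$, and let the law of $\xi_0^r$ put mass $1/n_i$ at $An_ih_{n_i}$ for each $i$. Put the remaining mass at the positive point that makes $\mathbb E\xi_0^r=1$. The third condition gives $\mathbb E\xi_0^p<\infty$. Under any parameter $\theta^*$, the mean contrast is $r\log\theta+(\theta^*/\theta)^r$. Since the observations are independent, (Co) holds.

Let $n=n_i$. With probability at least $1-(1-1/n)^{n/3-1}$, which tends to $1-e^{-1/3}$, some $t\in[n/3,2n/3]$ satisfies $\xi_t^r\ge AN$. The window at $u=t/n$ contains at most $3N$ observations, so the average $\bar x$ of their $r$-th powers is at least $3^r$.

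The function $L_n(u,\cdot)$ is a positive multiple of $r\log\theta+\bar x\,\theta^{-r}$, which is then strictly decreasing on $[1,3]$. Thus $\widehat\theta(u)=3$ while $\theta^*(u)=2$, and (3.2) fails for $\varepsilon=1/3$. ∎

**Proof of Proposition 4.2.** Take $\Theta=[-1,1]$, $F_\theta(x,\xi)=\theta+\xi$ and $\theta_t^{(n)}\equiv0$, with $\xi_0$ uniform on $[-1,1]$. The function $s(x)=\operatorname{dist}(x,2\mathbb Z)$ is Lipschitz, and $s(\theta^*+\xi_0)$ is uniform on $[0,1]$ for every $\theta^*$.

Choose a smooth odd function $\psi$, supported in $\{1\le|y|\le2\}$, with $\int_1^2\psi(y)y^{-2}\,dy=1$. Set
$$
\chi(s,\theta)=s\,\psi(\theta/s^2)\quad(s>0),\qquad\chi(0,\theta)=0.
$$
This function is smooth in $\theta$. It is Lipschitz in $s$, uniformly in $\theta$, because $\partial_s\chi=\psi(y)-2y\psi'(y)$ with $y=\theta/s^2$. The same substitution gives
$$
\int_0^1\chi(s,\theta)\,ds=\theta/2,\qquad\theta\in\Theta. \tag{6.5}
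$$

Define the contrast by
$$
\Phi(x,0)=0,\qquad\partial\Phi(x,\theta)=\theta/2-x_1+\chi(s(x_1),\theta).
$$
Both $\Phi$ and $\partial\Phi$ are Lipschitz in $x_1$, uniformly in $\theta$. By (6.5), the mean contrast under $\theta^*$ is $\theta^2/2-\theta\theta^*$, so (Co) holds. At $\theta=0$, the score is $-x_1$ and the Hessian is $1/2$. All the assumptions of [1, Theorem 3.2] are therefore satisfied, with $\Gamma=1/2$ and $\Sigma=\frac13\int K^2$.

To find the actual limit, put
$$
G_n(\theta)=N^{-1/2}\sum_tk_t\big(\chi(s(\xi_t),\theta)-\theta/2\big),
$$
so that $G_n(0)=0$. For $0<|\theta|<1$, the derivative $\partial\chi(s,\theta)$ is bounded by $C|\theta|^{-1/2}$ and vanishes unless $s\le|\theta|^{1/2}$. For uniform $s$, it therefore has second moment at most $C|\theta|^{-1/2}$, and differentiating (6.5) shows that its mean is $1/2$. By independence, $\mathbb E|G_n'(\theta)|\le C|\theta|^{-1/4}$. Integration gives
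$$
\mathbb E\sup_{|\theta|\le\delta}|G_n(\theta)|\le C\delta^{3/4}.
$$

Theorem 3.1(i) gives $\widehat\theta\to0$ in probability, and so $G_n(\widehat\theta)\to0$ in probability. With probability tending to one, the first-order condition holds and reads
$$
\Big(\frac1N\sum_tk_t\Big)\sqrt N\,\widehat\theta=N^{-1/2}\sum_tk_t\xi_t-G_n(\widehat\theta).
$$
By Lindeberg's theorem, $\sqrt N\,\widehat\theta$ converges in law to $\mathcal N(0,\Sigma)$. ∎
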